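\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\un}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
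\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\title{Levi factorization of tensor functors and realization of twisted representation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact simply connected semisimple Lie group $G$ and a $3$-cocycle $c$ on the dual $\Lambda$ of its center, we study when $(\Rep G_q)^c$ is the representation category of a compact quantum group, with no condition on dimensions. Outside the discrete set $q^4+q^{-4}\in\ZZ$, this happens exactly when $\min(q,q^{-1})$ is at most a threshold $q_c$, and $q_c>0$ if and only if the restriction of $c$ to $\wedge^3\Lambda$ has order dividing~$8$. The main tool is an analogue of the Nevo--Zimmer theorem: for $G$ simple of rank at least two, a unitary tensor functor on $\Rep G_q$ either preserves intrinsic dimensions or factors through a proper Levi subgroup. A construction using equiangular lines shows that the exceptional set cannot be dropped.
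\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact simply connected semisimple Lie group with weight lattice $P$ and root lattice $Q$. The category $\Rep G_q$ is graded by $\Lambda=P/Q$, so its associator can be multiplied by a cocycle $c\in Z^3(\Lambda;\T)$. For $G=\SU(n)$ the resulting categories $(\Rep G_q)^c$ are those of Kazhdan and Wenzl~\cite{KW}. By Woronowicz's duality theorem~\cite{Wor}, such a category is the representation category of a compact quantum group exactly when it has a unitary fiber functor. Deciding whether it has one is known as the \emph{realization problem}.

Write $\bar c$ for the restriction of $c$ to $\wedge^3\Lambda\subset H_3(\Lambda;\ZZ)$. Neshveyev and Yamashita~\cite{NY15} constructed fiber functors when $\bar c=1$. Bichon, Neshveyev and Yamashita proved that for $q\ne1$ a \emph{dimension-preserving} unitary fiber functor exists only in this case, and deduced that for $\bar c\ne1$ there are no unitary fiber functors when $q$ lies in a small punctured neighbourhood of $1$ depending on $G$ \cite[Theorem~3.12 and Corollary~3.13]{BNY}. They left open the existence of functors of other dimensions. (The other problem of \cite{BNY}, on quantum subgroups, has since been treated in \cite{BNY2} and, for arbitrary gradings, in \cite{CG}.) The Poisson boundary method of \cite{NY16,NY17} behind these results applies only to amenable functors. Unitary fiber functors of arbitrary dimension are classified for $\SU_q(2)$ \cite{BDV,Yam}, while in higher rank the closest result we know is Arano's restriction on their dimensions for $\SU_q(3)$ \cite[Proposition~8.10]{Ara}.

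In this paper we remove the condition on dimensions. We may assume that $q\le1$. Call $q$ \emph{exceptional} if $q^4+q^{-4}\in\ZZ$. Our results are as follows.

\begin{enumerate}
\item There is $q_c\in[0,1]$ such that $(\Rep G_q)^c$ has a unitary fiber functor for every $q\le q_c$ and for no nonexceptional $q>q_c$. We have
$$
q_c=1\iff\bar c=1,\qquad\qquad q_c>0\iff\bar c^{\,8}=1
$$
(Theorem~\ref{thm:main}). So the obstruction of \cite{BNY} persists for all nonexceptional $q$ if $\bar c^{\,8}\ne1$, and it disappears for small $q$ otherwise. If $\bar c\ne1$ and $G$ is simply laced, then $q_c+q_c^{-1}\ge4$, and this bound is attained. For $\SU(2)^3$ we obtain the answer for every $q$ (Corollary~\ref{cor:su2}).

\item Every unitary tensor functor from $\Rep G_q$, $q\ne1$, to a C$^*$-tensor category with simple unit factors through a Levi subgroup, on whose simple factors of rank at least two it preserves intrinsic dimensions (Theorem~\ref{thm:levi}). For nonexceptional $q$, every unitary fiber functor therefore comes from a Levi subgroup of type $A_1\times\dots\times A_1$ (Corollary~\ref{cor:A1}).

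\item Exceptional parameters do behave differently. From a system of $N^2$ equiangular lines in $\C^N$, for suitable $N$, we construct a compact quantum group of Kac type monoidally equivalent to $\SU_q(3)$. It gives a realization of a twist of $\Rep\SU_q(3)^3$ with $\bar c$ of order $3$, for $q^2+q^{-2}=20$ (Proposition~\ref{prop:sic}).
\end{enumerate}

Two questions remain. We do not solve the problem for all $G$ at exceptional $q>q_c$, and in general we only bound $q_c$ rather than compute it.

Result (2) is modelled on the theorem of Nevo and Zimmer~\cite{NZ} on stationary actions of higher rank Lie groups, and on its noncommutative version by Boutonnet and Houdayer~\cite{BH}. The idea of averaging along a singular direction comes from these works. We apply it to the Yetter--Drinfeld algebra attached to a tensor functor in~\cite{NY14}, and we replace the Gauss map of \cite{NZ} by an analysis of support projections. The use of Levi subgroups to produce fiber functors of nonstandard dimension is a form of Gurevich's gluing of Hecke symmetries~\cite{Gur}.

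\smallskip

Section~\ref{sec:prelim} fixes conventions. The factorization theorem is proved in Section~\ref{sec:levi} and applied to the realization problem in Section~\ref{sec:real}. Section~\ref{sec:exc} treats two examples at exceptional parameters.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{NT}. All C$^*$-tensor categories have simple units and are closed under finite direct sums and subobjects. The categories $\Rep G_q$ and $\Rep G_{q^{-1}}$ are equivalent as $\Lambda$-graded C$^*$-tensor categories, and unless stated otherwise we assume that $0<q<1$.

\subsection{Drinfeld--Jimbo deformations and Levi subgroups}

Let $T\subset G$ be the maximal torus, and let $\alpha_i$ and $\omega_i$ ($i\in I$) be the simple roots and fundamental weights. The short roots of each simple factor have squared length $2$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $\lambda(i)=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$. The generators of $U_q\mathfrak g$ satisfy
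$$
\hat\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \hat\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad F_i^*=K_i^{-1}E_i .
$$
For $\Sigma\subset I$, the \emph{Levi subgroup} $L=L_\Sigma\subset G_q$ is the quantum subgroup containing $T$ that corresponds to the generators $E_i,F_i$ with $i\in\Sigma$. An element of $\Sigma$ is \emph{isolated} if it has no neighbour in $\Sigma$ in the Dynkin diagram.

The following notation refers to $L$. We write $U_\lambda$ for the irreducible representation with highest weight $\lambda$, and $v_\lambda$ for a unit highest weight vector. Matrix coefficients $u_{\xi\zeta}$ are taken in orthonormal weight bases. Let $\gamma$ be half the sum of the positive roots of $L$. The Woronowicz character $\rho$ acts on vectors of weight $\mu$ by $q^{-2(\gamma,\mu)}$, and $(\iota\otimes S^2)(U)=(\rho\otimes1)U(\rho^{-1}\otimes1)$. We use the standard solutions
$$
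R_U=\sum_\xi\bar\xi\otimes\rho^{-1/2}\xi,\qquad \bar R_U=\sum_\xi\rho^{1/2}\xi\otimes\bar\xi
$$
of the conjugate equations. The right and left partial traces are then given by $\Tr(\rho\,\cdot)$ and $\Tr(\rho^{-1}\cdot)$. Weight multiplicities are bounded by the Kostant partition function $\mathfrak p$, so
\begin{equation}\label{eq:dim}
q^{-2(\gamma,\lambda)}\le\dim_qU_\lambda\le Cq^{-2(\gamma,\lambda)},\qquad C=\sum_{\nu\ge0}\mathfrak p(\nu)q^{2(\gamma,\nu)}<\infty .
\end{equation}

Let $\beta$ be the inverse of the usual braiding of $\Rep L$. For weight vectors $\xi\in H_U$ and $\zeta\in H_W$,
\begin{align}
\beta_{U,W}(\xi\otimes\zeta)&=q^{-(\wt\xi,\wt\zeta)}\Big(\zeta\otimes\xi+\sum_{i\in\Sigma}c_iF_i\zeta\otimes E_i\xi+\cdots\Big),\label{eq:braid}\\
\beta_{W,U}^{-1}(\xi\otimes\zeta)&=q^{(\wt\xi,\wt\zeta)}\Big(\zeta\otimes\xi+\sum_{i\in\Sigma}c'_iE_i\zeta\otimes F_i\xi+\cdots\Big).\label{eq:braid2}
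\end{align}
Here $c_i,c_i'$ are nonzero scalars depending on the weights, and the omitted terms have the same form with products of at least two generators in each leg. On the isotypic components of $U_\lambda\otimes U_\mu$ the operator $\beta^*\beta$ is given by the Casimir eigenvalues. It is largest on the Cartan component, so $\|\beta_{U_\lambda,U_\mu}\|=q^{-(\lambda,\mu)}$.

\begin{lemma}[{\cite[Proposition~23.3.6]{Lus}}]\label{lem:cyclic}
Let $\lambda,\mu$ be dominant and let $y\in H_Y$ have weight $\lambda-\mu$. There is a morphism $U_\lambda\otimes\bar U_\mu\to Y$ mapping $v_\lambda\otimes\bar v_\mu$ to $y$ if and only if $F_i^{\lambda(i)+1}y=E_i^{\mu(i)+1}y=0$ for all $i\in\Sigma$.
\end{lemma}

In particular, every weight vector is obtained in this way for suitable $\lambda$ and $\mu$.

\subsection{Yetter--Drinfeld algebras}\label{ssec:YD}

Put $A=\Pol(L)$ and let $\FF\colon\Rep L\to\DD$ be a unitary tensor functor. We write $\DD(U,W)$ for $\DD(\FF(U),\FF(W))$. By \cite[Theorem~2.1]{NY14} and its proof, these spaces are described by a unital C$^*$-algebra $B$ with a dense $*$-subalgebra $\BB$. The algebra $\BB$ is a left $A$-comodule algebra, with coaction $\delta(b)=b_{(-1)}\otimes b_{(0)}$, and a left $A$-module algebra, with action $\rhd$. They satisfy
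\begin{gather}
\delta(x\rhd b)=x_{(1)}b_{(-1)}S(x_{(3)})\otimes(x_{(2)}\rhd b_{(0)}),\qquad x\rhd b^*=(S(x)^*\rhd b)^*,\label{eq:YD}\\
ab=b_{(0)}(S^{-1}(b_{(-1)})\rhd a)=(a_{(-1)}\rhd b)a_{(0)} .\label{eq:bc}
\end{gather}
We have
$$
\DD(U,W)=\{\eta\in B(H_U,H_W)\otimes\BB\mid(\iota\otimes\delta)(\eta)=W_{12}\eta_{13}U_{12}^*\},
$$
and $\FF$ maps a morphism $f$ to $f\otimes1$. For $X=\sum m_{kl}\otimes u_{kl}$ the tensor products are
$$
\eta\otimes\iota_X=\eta_{13},\qquad \iota_X\otimes\eta=\sum_{k,l}m_{kl}\otimes(u_{kl}\rhd\eta),
$$
where $\rhd$ is applied entrywise. The spaces $\DD(U,W)$ are finite dimensional.

\subsection{Twisted categories}\label{ssec:twist}

For $c\in Z^3(\Lambda;\T)$, the character $\bar c$ of $\wedge^3\Lambda$ is given by
$$
\bar c(g_1\wedge g_2\wedge g_3)=\prod_{s\in S_3}c(g_{s(1)},g_{s(2)},g_{s(3)})^{\sgn s}.
$$
On a free abelian group, $c$ is a coboundary if and only if the corresponding character $\bar c$ is trivial.

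Let $\VV$ be the category of finite dimensional $\Lambda$-graded Hilbert spaces with associator $c^{-1}$. Intrinsic dimensions in $\VV$ are the usual dimensions. A unitary fiber functor on $(\Rep L)^c$ is the same thing as a degree-preserving unitary tensor functor $\Rep L\to\VV$. We call the latter a \emph{graded functor}.

\section{Factorization through Levi subgroups}\label{sec:levi}

The aim of this section is the following result.

\begin{theorem}\label{thm:levi}
Let $0<q<1$ and let $\FF\colon\Rep G_q\to\DD$ be a unitary tensor functor. Then there is $\Sigma\subset I$ such that $\FF$ is isomorphic to the composition of the restriction functor with a unitary tensor functor $\FF_\Sigma\colon\Rep L_\Sigma\to\DD$ satisfying
$$
d^\DD(\FF_\Sigma(U_\lambda))=\dim_qU_\lambda\quad\text{whenever }\lambda(i)=0\text{ for all isolated }i\in\Sigma .
$$
In particular, if $G$ is simple of rank at least two, then $\FF$ either preserves intrinsic dimensions or factors through a proper Levi subgroup.
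\end{theorem}

Until the end of Section~\ref{ssec:sing} we fix $L=L_\Sigma$ and a unitary tensor functor $\FF\colon\Rep L\to\DD$, and we use the notation of Section~\ref{ssec:YD}.

\subsection{Invariant states}

The torus acts on $B$ by $t\cdot b=b_{(-1)}(t)b_{(0)}$. Call a state $\psi$ on $B$ \emph{invariant} if it is $T$-invariant and $\psi(x\rhd b)=\eps(x)\psi(b)$ for $x\in A$, $b\in\BB$. Such states exist. Indeed, $L$ is coamenable, so $\ell^\infty(\hat L)$ has an invariant mean~\cite{Tom}. Applying it to the functionals $x\mapsto\varphi(x\rhd b)$, for any state $\varphi$, gives a $\rhd$-invariant state. By \eqref{eq:YD} this property survives averaging over $T$.

Fix an \emph{extremal} invariant state $\psi$. Let $(\HH,\Omega)$ be its GNS space and cyclic vector, and put $\NN=\{b\in\BB\mid b\Omega=0\}$.

\begin{lemma}\label{lem:state}
\begin{enumerate}
\item Put $\sigma(a)=S(a_{(-1)})\rhd a_{(0)}$. Then $\psi(ab)=\psi(b\sigma(a))$ and $\delta\sigma=(S^2\otimes\sigma)\delta$.
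\item $\NN$ is a $\rhd$-stable two-sided $*$-ideal, and $\pi(x)b\Omega=(x\rhd b)\Omega$ defines a $*$-representation of $A$ on $\HH$.
\item If $b\in\BB$ is $T$-invariant and $\pi(x)b\Omega=\eps(x)b\Omega$ for all $x\in A$, then $b-\psi(b)1\in\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance gives
\begin{equation}\label{eq:parts}
\psi((x\rhd a)b)=\psi(a(S(x)\rhd b)).
\end{equation}
With the second form of \eqref{eq:bc} this yields $\psi(ab)=\psi(b\sigma(a))$. By \eqref{eq:YD},
$$
\delta\sigma(a)=S(a_{(-2)})a_{(-1)}S^2(a_{(-4)})\otimes(S(a_{(-3)})\rhd a_{(0)})=S^2(a_{(-1)})\otimes\sigma(a_{(0)}).
$$

The first form of \eqref{eq:bc} gives $\psi(ab)=\psi(\sigma'(b)a)$, with $\sigma'(b)=S^{-2}(b_{(-1)})\rhd b_{(0)}$. Hence the left ideal $\NN=\{b\mid\psi(\BB b)=0\}$ is also a right ideal. It is therefore the kernel of the GNS representation of $\BB$, and so it is $*$-closed. The rest of (2) follows from \eqref{eq:parts} and \eqref{eq:YD}.

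In (3) we may assume that $0\le b\le1$. By \eqref{eq:bc}, $b$ is central modulo $\NN$. So $\psi(b\,\cdot)$ is a positive functional dominated by $\psi$, and it is invariant by \eqref{eq:parts}. Extremality gives $\psi(b\,\cdot)=\psi(b)\psi$.
\end{proof}

For $\eta\in\DD(U,W)$ we write $\psi(\eta)$ for $(\iota\otimes\psi)(\eta)\in B(H_U,H_W)$. This operator commutes with $T$. The map $\eta\mapsto\psi(\eta)$ is positive, commutes with composition by morphisms of $\Rep L$, and satisfies
$$
\psi(\eta\otimes\iota)=\psi(\eta)\otimes\iota,\qquad\psi(\iota\otimes\eta)=\iota\otimes\psi(\eta).
$$
It is faithful on $\End_\DD(U)$, because $\Tr(\rho\psi(\eta))$ equals the scalar $\bar R_U^*(\eta\otimes\iota)\bar R_U$.

Let $e_\lambda\in\End_\DD(U_\lambda)$ be the support projection of the state $\eta\mapsto(\psi(\eta)v_\lambda,v_\lambda)$. Thus, for $\eta\ge0$,
\begin{equation}\label{eq:supp}
\psi(\eta)v_\lambda=0\iff\eta e_\lambda=0 .
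\end{equation}
The proof of the theorem splits according to whether all the projections $e_\lambda$ equal $1$.

\subsection{Proper supports}

\begin{lemma}\label{lem:stable}
Let $U=U_\lambda$ and $e=e_\lambda$.
\begin{enumerate}
\item For every $X$ we have $(\iota_X\otimes e)\beta_{U,X}(e\otimes\iota_X)=\beta_{U,X}(e\otimes\iota_X)$.
\item The functional $\tau=\Tr(\rho^{-1}\cdot)\otimes\psi$ satisfies $\tau(ey)=\tau(ye)$ for all $y\in B(H_U)\otimes B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $g=(\iota\otimes(1-e))\beta_{U,X}$. We have $\psi(1-e)v_\lambda=0$, and $\beta$ maps $v_\lambda\otimes H_X$ into $H_X\otimes v_\lambda$. So $\psi(g^*g)$ vanishes on $v_\lambda\otimes H_X$. By \eqref{eq:supp}, the right partial trace of $g^*g$ is annihilated by $e$. As the partial trace is faithful, $g(e\otimes\iota)=0$.

(2) For $\eta\in\End_\DD(U)$ put $\tilde\eta=\rho^{-1}(\iota\otimes\sigma)(\eta)\rho$. Lemma~\ref{lem:state}(1) shows that $\tilde\eta\in\End_\DD(U)$ and that $\tau(\eta y)=\tau(y\tilde\eta)$ for all $y$. Let $d$ be the density of the faithful functional $\tau|_{\End_\DD(U)}$ with respect to a faithful trace. Then $\tilde\eta=d\eta d^{-1}$. Now take for $y$ the projection onto $\C v_\lambda$. It commutes with $\rho$, so the state defining $e$ is invariant under $\eta\mapsto\tilde\eta$. Hence the density of this state commutes with $d$, and so does its support. Thus $\tilde e=e$.
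\end{proof}

\begin{lemma}\label{lem:scalar}
All entries of $e_\lambda-\psi(e_\lambda)\otimes1$ lie in $\NN$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{lem:stable}. Let $w$ be a unit lowest weight vector of an irreducible representation $X$, with diagonal matrix coefficient $u_{ww}$. By \eqref{eq:braid}, $\beta_{U,X}(\xi\otimes w)=w\otimes M\xi$, where $M$ acts on vectors of weight $\mu$ by $q^{-(\mu,\wt w)}$. Put $f=u_{ww}\rhd e$. This is a compression of the projection $\iota_X\otimes e$, so $0\le f\le1$. Lemma~\ref{lem:stable}(1) gives $fMe=Me$. Therefore
$$
f\ge e':=Me(eM^2e)^{-1}eM,
$$
where the inverse is taken in the corner defined by $e$, so that $e'$ is the range projection of $Me$.

Since $M$ commutes with $\rho$, Lemma~\ref{lem:stable}(2) shows that $\tau$ is a trace on $C^*(e,M)$. Hence $\tau(e')=\tau(e)$. Also $\psi(f)=\psi(e)$ by invariance. So the positive element $f-e'$ has $\tau(f-e')=0$. It follows that
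\begin{equation}\label{eq:fe}
(f-e')(H_U\otimes\Omega)=0,\qquad\psi(e')=\psi(e).
\end{equation}
Put $z=(1-e')M^{-1}e$. As $M^{-1}e'M^{-1}=(eM^2e)^{-1}$, we get from \eqref{eq:fe} that
$$
\tau(z^*z)=\tau(M^{-2}e)-\tau(M^{-2}e')=0 .
$$
In the quotient of $C^*(e,M)$ by the kernel ideal of the trace $\tau$ we thus have $M^{-2}e=(eM^2e)^{-1}$. So $e$ commutes with $M$ there, and $e'=e$. Together with \eqref{eq:fe}, this shows that $[M,e]$ and $f-e$ vanish on $H_U\otimes\Omega$.

Now let $X$ vary. The operators $M$ separate weights, so the entries of $e$ between different weight spaces lie in $\NN$. The remaining entries are $T$-invariant. For such an entry $b$, the vector $b\Omega$ is fixed by all the contractions $\pi(u_{ww})$. It is then also fixed by their adjoints, which are the diagonal coefficients at highest weight vectors. By unitarity, $(\iota\otimes\pi)(U_\mu\otimes\bar U_\nu)$ fixes $v_\mu\otimes\bar v_\nu\otimes b\Omega$ for all dominant $\mu,\nu$. Lemma~\ref{lem:cyclic} then gives $\pi(x)b\Omega=\eps(x)b\Omega$ for all $x\in A$, and Lemma~\ref{lem:state}(3) applies.
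\end{proof}

\begin{proposition}\label{prop:proper}
If $e_\lambda\ne1$ for some $\lambda$, then $\FF$ factors through $\Rep L_{\Sigma\setminus\{i\}}$ for some $i\in\Sigma$.
\end{proposition}

\begin{proof}
Let $\DD_1(U,W)$ consist of those $\eta\in\DD(U,W)$ for which the entries of $\eta-\psi(\eta)\otimes1$ lie in $\NN$. By Lemma~\ref{lem:state}(2), these spaces are closed under composition, adjoints and tensor products. The map $\psi$ preserves these operations and is injective on $\DD_1$. It therefore identifies $\DD_1$ with a category of $T$-equivariant maps containing all morphisms of $\Rep L$. By Lemma~\ref{lem:scalar}, $e_\lambda\in\DD_1$, so $\psi(e_\lambda)$ is the projection onto a $T$-invariant subspace $Y_\lambda\ni v_\lambda$.

Assume first that $Y_{\omega_i}=\C v_{\omega_i}$ for some $i\in\Sigma$. Taking tensor powers, we see that $\psi(\DD_1)$ contains the projection $p$ onto $\C v_{n\omega_i}$ for every $n$. Hence it contains $(p\otimes\iota)\bar R$, which is a nonzero multiple of $v_{n\omega_i}\otimes\bar v_{n\omega_i}$. By Lemma~\ref{lem:cyclic} it contains every $L_{\Sigma\setminus\{i\}}$-invariant vector. By Frobenius reciprocity it contains every $L_{\Sigma\setminus\{i\}}$-intertwiner between representations of $L$. The inverse of $\psi$, extended to subobjects, gives the required factorization.

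Assume now that $Y_{\omega_i}\ne\C v_{\omega_i}$ for all $i\in\Sigma$. We will show that every $e_\lambda$ equals $1$. By Lemma~\ref{lem:stable}(1) and \eqref{eq:braid}, the space $Y_{\omega_i}$ is stable under all $E_j$, $j\in\Sigma$. Raising a lower weight vector step by step to the highest weight, we find that $F_iv_{\omega_i}\in Y_{\omega_i}$. Put $X=U_{\omega_i}$ and
$$
g=(\iota_X\otimes(1-e_\lambda))\beta_{X,U_\lambda}^{-1}(e_\lambda\otimes\iota_X)\in\DD_1 .
$$
By \eqref{eq:braid2}, $\psi(g)$ vanishes on $H_{U_\lambda}\otimes v_{\omega_i}$. Applying \eqref{eq:supp} to the left partial trace of $g^*g$, we see that $\psi(g)$ vanishes on $H_{U_\lambda}\otimes Y_{\omega_i}$. For a weight vector $\xi\in Y_\lambda$, the vector $\beta^{-1}(\xi\otimes F_iv_{\omega_i})$ is a combination of $F_iv_{\omega_i}\otimes\xi$ and $v_{\omega_i}\otimes F_i\xi$ with nonzero coefficients. Hence $F_i\xi\in Y_\lambda$. This holds for all $i\in\Sigma$, so $Y_\lambda=H_{U_\lambda}$ and $e_\lambda=1$.
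\end{proof}

\subsection{Averaging in a singular direction}\label{ssec:sing}

Fix $j\in\Sigma$ and let $\Sigma_0$ be its connected component in $\Sigma$. Let $\omega\in Q$ be a positive multiple of the $j$th fundamental weight of the root system generated by $\Sigma_0$. Then $(\omega,\alpha_k)=0$ for $k\in\Sigma\setminus\{j\}$. Put
$$
X_n=U_{n\omega},\qquad\tr_n=\Tr(\rho\,\cdot)/\dim_qX_n .
$$
Write $v=v_\omega$, let $a_k$ be the matrix coefficients of $X_1$ in the column of $v$, and put $a=a_v$. Define
$$
\HH_\omega=\{\chi\in\HH\mid\pi(a_k)\chi=0\ \text{for all}\ k\ne v\}.
$$
The next lemma plays the role of the Mautner phenomenon.

\begin{lemma}\label{lem:mautner}
\begin{enumerate}
\item If $u_{\xi\zeta}$ is a matrix coefficient with $(\wt\xi-\wt\zeta,\omega)>0$, then $\pi(u_{\xi\zeta})$ vanishes on $\HH_\omega$.
\item Let $\theta_n\le\tr_n$ be positive functionals on $B(H_{X_n})$ and put $x_n=(\theta_n\otimes\iota)(X_n)\in A$. Then $\pi(a_kx_n)\to0$ strongly for every $k\ne v$.
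\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying the intertwining property of $\beta=\beta_{X_1,U}$ to $v\otimes\zeta$, we get
$$
\sum_{k,\xi}k\otimes\xi\otimes a_ku_{\xi\zeta}=q^{-(\omega,\wt\zeta)}\sum_{k,\xi}\beta^{-1}(\xi\otimes k)\otimes u_{\xi\zeta}a_k .
$$
Since $\beta^{-1}(\xi\otimes v)=q^{(\omega,\wt\xi)}v\otimes\xi$, it follows that $J=\sum_{k\ne v}Aa_k$ is a two-sided ideal and that
$$
au_{\xi\zeta}\equiv q^{(\wt\xi-\wt\zeta,\omega)}u_{\xi\zeta}a\pmod J .
$$
So $\HH_\omega$ is $\pi(A)$-invariant. As $\sum_ka_k^*a_k=1$, the operator $\pi(a)$ is isometric on it. On $\HH_\omega$ we therefore have $\|\pi(u_{\xi\zeta})\|\le q^{(\wt\xi-\wt\zeta,\omega)}\|\pi(u_{\xi\zeta})\|$, which proves (1).

(2) For $\chi\in\HH$ we have $\sum_{k\ne v}\|\pi(a_ka^n)\chi\|^2=\|\pi(a^n)\chi\|^2-\|\pi(a^{n+1})\chi\|^2\to0$. Hence
\begin{equation}\label{eq:decay}
\pi(ya^n)\to0\quad\text{strongly, for every } y\in J.
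\end{equation}

Let $N_n$ act on vectors of weight $\mu$ in $X_n$ by the height of $n\omega-\mu$, and put $h_n=\tr_n(N_n)$. By \eqref{eq:dim}, the numbers $h_n$ are bounded by $\sum_\nu\mathfrak p(\nu)\operatorname{ht}(\nu)q^{2(\gamma,\nu)}<\infty$. For $m\le n$, embed $X_n$ into $X_m\otimes X_{n-m}$ as the Cartan component, and regard $\tr_n$ and $\theta_n$ as functionals on the tensor product. The right partial trace of the projection onto $X_n$ is scalar, so the restriction of $\tr_n$ to the first factor is $\tr_m$. Let $p$ be the projection onto $H_{X_m}\otimes v_{(n-m)\omega}$. Then
$$
h_n-h_m=\tr_n(1\otimes N_{n-m})\ge\tr_n(1-p)\ge\theta_n(1-p).
$$
Thus $h_n$ increases to a limit $h$, and $\|\theta_n-\theta_n(p\cdot p)\|\le2(h-h_m)^{1/2}$. It follows that
$$
\|\pi(x_n-y_{m,n}a^{n-m})\|\le2(h-h_m)^{1/2},
$$
where, for fixed $m$, the elements $y_{m,n}$ form a bounded subset of the finite dimensional space of matrix coefficients of $X_m$. As $a_ky_{m,n}\in J$, we conclude from \eqref{eq:decay} by letting first $n$ and then $m$ tend to infinity.
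\end{proof}

\begin{lemma}\label{lem:bounded}
Assume that $e_\lambda=1$ for all $\lambda$. If $b\in\DD(\un,Y)$ has components $b_\zeta$ with $b_\zeta\Omega\in\HH_\omega$, then $\psi(b)$ is annihilated by $E_i$ and $F_i$ for all $i\in\Sigma_0$.
\end{lemma}

\begin{proof}
Let $r$ be the maximum of $(\mu,\omega)$ over the weights $\mu$ of $Y$. For any $X$ consider
$$
b'=(\iota_X\otimes b\otimes\iota_{\bar X})\bar R_X\in\DD(\un,X\otimes Y\otimes\bar X).
$$
Its component of weight $\wt k+\wt\zeta-\wt l$, indexed by $(k,\zeta,l)$, is a multiple of $u_{kl}\rhd b_\zeta$. By Lemma~\ref{lem:mautner}(1), all components of weight $\kappa$ with $(\kappa,\omega)>r$ lie in $\NN$. For such a dominant $\kappa$, let $s\colon X\otimes Y\otimes\bar X\to U_\kappa$ be a morphism in $\Rep L$. The component of $sb'$ along $v_\kappa$ lies in $\NN$. Applying \eqref{eq:supp} to $sb'(sb')^*$ and using $e_\kappa=1$, we get $sb'=0$.

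Put $y=\psi(b)$, a vector of weight zero. We have shown that $(\iota\otimes y\otimes\iota)\bar R_X$ lies in the sum of the isotypic components $U_\kappa$ with $(\kappa,\omega)\le r$. Since $\Sigma_0$ is connected, $\omega$ has positive scalar product with all fundamental weights of $\Sigma_0$. Hence, for $i\in\Sigma_0$, the spins of $U_{q_i}\mathfrak{sl}_2$ occurring in these components are bounded independently of $X$.

Suppose $y$ is not invariant under $U_{q_i}\mathfrak{sl}_2$. Realize the irreducible $U_{q_i}\mathfrak{sl}_2$-modules as the homogeneous parts of the quantum plane $x_1x_2=q_ix_2x_1$. Then some module map sends $y$ to $x_1^mx_2^m$ with $m\ge1$. The representation $U_{\omega_i}$ contains the spin $\frac12$ module, and $\bar R_{U_{\omega_i}}$ projects onto a nonzero multiple of $x_1\otimes x_2-q_ix_2\otimes x_1$. Multiplication in the quantum plane is equivariant, and
$$
x_1(x_1^mx_2^m)x_2-q_ix_2(x_1^mx_2^m)x_1=(1-q_i^{-2m})x_1^{m+1}x_2^{m+1}\ne0 .
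$$
By iteration, for $X=U_{\omega_i}^{\otimes n}$ the vector $(\iota\otimes y\otimes\iota)\bar R_X$ has a nonzero component of spin $m+n$. This contradicts the bound.
\end{proof}

\begin{proposition}\label{prop:full}
Assume that $e_\lambda=1$ for all $\lambda$, and let $i\in\Sigma$ be nonisolated. Then $\psi(\eta)$ commutes with $E_i$ and $F_i$ for every $\eta\in\DD(U,W)$.
\end{proposition}

\begin{proof}
Take for $j$ a neighbour of $i$ in $\Sigma$. Then $i\in\Sigma_0$ and $(\omega,\alpha_i)=0$. Let $U=U_\lambda$ with $\lambda(i)>0$. For $\eta\in\End_\DD(U)$, the vectors $F_iv_\lambda$ and $v_\lambda$ are eigenvectors of $\psi(\eta)$. Let $\ell(\eta)$ be the first eigenvalue minus the second. We first show that $\ell(\eta)=0$.

Subtracting a scalar, we may assume that $\psi(\eta)v_\lambda=0$. Consider the contractions $\beta_n=q^{n(\omega,\lambda)}\beta_{X_n,U}$ and the bounded sequence
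$$
\eta_n=(\iota\otimes\tr_n)\big(\beta_n(\iota_{X_n}\otimes\eta)\beta_n^*\big)\in\End_\DD(U).
$$
By \eqref{eq:braid}, for a weight vector $w\in H_{X_n}$ we have $\beta_n^*(v_\lambda\otimes w)\in H_{X_n}\otimes v_\lambda$ and
$$
\beta_n^*(F_iv_\lambda\otimes w)\in q^{n(\omega,\lambda)-(\lambda-\alpha_i,\wt w)}\,w\otimes F_iv_\lambda+H_{X_n}\otimes v_\lambda .
$$
Hence $\ell(\eta_n)=k_n\ell(\eta)$, where
$$
k_n=\sum_w\frac{q^{-2(\gamma,\wt w)}}{\dim_qX_n}\,q^{2n(\omega,\lambda)-2(\lambda-\alpha_i,\wt w)} .
$$
Since $(\omega,\alpha_i)=0$, the term $w=v_{n\omega}$ and \eqref{eq:dim} give $k_n\ge C^{-1}$.

For $\xi\in H_U$ and a positive $p\in B(H_U)$, consider the positive functional
$$
y\mapsto\big((\iota\otimes\tr_n)(\beta_n(y\otimes p)\beta_n^*)\xi,\xi\big)
$$
on $B(H_{X_n})$. As $\beta_n$ is a contraction intertwining the operators $\rho\otimes\rho$, this functional is dominated by a multiple of $\tr_n$ that does not depend on $n$. By polarization, every entry of $\eta_n$ is therefore a fixed finite linear combination of elements $x_n\rhd\eta_{\xi\zeta}$, with sequences $x_n$ as in Lemma~\ref{lem:mautner}(2). So if $\eta_\infty$ is a limit point of $(\eta_n)_n$, its entries map $\Omega$ into $\HH_\omega$. Lemma~\ref{lem:bounded}, applied to $(\eta_\infty\otimes\iota)\bar R_U$, shows that $\psi(\eta_\infty)$ commutes with $F_i$. Thus $\ell(\eta_\infty)=0$, and since $k_n\ge C^{-1}$, we get $\ell(\eta)=0$.

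By Frobenius reciprocity it remains to show that $y=\psi(b)$ is $U_{q_i}\mathfrak{sl}_2$-invariant for every $b\in\DD(\un,Y)$. For a morphism $s\colon Y\otimes U_\lambda\to U_\lambda$ in $\Rep L$, put $z_s(y')=(s(y'\otimes v_\lambda),v_\lambda)$. The coproduct formulas give
\begin{align*}
(s(y\otimes F_iv_\lambda),F_iv_\lambda)&=z_s(y)\|F_iv_\lambda\|^2-q_i^{-\lambda(i)}(s(F_iy\otimes v_\lambda),F_iv_\lambda)\\
&=z_s(y)\|F_iv_\lambda\|^2-q_i^{-2\lambda(i)}z_s(E_iF_iy).
\end{align*}
So the equality $\ell(s(b\otimes\iota))=0$ means that $z_s(E_iF_iy)=0$. By Lemma~\ref{lem:cyclic} and Frobenius reciprocity, for sufficiently dominant $\lambda$ every functional on the zero weight space of $Y$ has the form $z_s$. Therefore $E_iF_iy=0$. Then $F_iy=0$, and as $y$ has weight zero, it is invariant.
\end{proof}

\subsection{Proof of the factorization theorem}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
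Choose a minimal $\Sigma$ such that $\FF$ factors through some $\FF_\Sigma\colon\Rep L_\Sigma\to\DD$, and apply the above to $\FF_\Sigma$. By Proposition~\ref{prop:proper}, all the projections $e_\lambda$ equal $1$. If $\lambda(i)=0$ for all isolated $i\in\Sigma$, then $U=U_\lambda$ is irreducible under the generators $E_i,F_i$ with $i$ nonisolated. By Proposition~\ref{prop:full}, $\psi(\eta)$ is then scalar for every $\eta\in\End_\DD(U)$. Hence
$$
R_U^*(\iota\otimes\eta)R_U=\Tr(\rho^{-1}\psi(\eta))=\Tr(\rho\psi(\eta))=\bar R_U^*(\eta\otimes\iota)\bar R_U .
$$
This equality characterizes standard solutions of the conjugate equations \cite[Section~2.2]{NT}. So $(R_U,\bar R_U)$ remains standard in $\DD$, and the intrinsic dimension of $U$ is preserved.
\end{proof}

\begin{corollary}\label{cor:A1}
If $q$ is nonexceptional and all objects of $\DD$ have integral intrinsic dimension, then $\FF$ factors through $\Rep L_\Sigma$ for a set $\Sigma$ of pairwise orthogonal simple roots.
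\end{corollary}

\begin{proof}
Take $\Sigma$ as in Theorem~\ref{thm:levi} and suppose that it has a component $\Sigma_0$ of rank at least two. Then all representations of $L_\Sigma$ with weights in the root lattice of $\Sigma_0$ have integral quantum dimension. Consider those with the characters of the exterior powers of the adjoint representation of $\Sigma_0$. We see that the numbers $q^{2(\gamma,\alpha)}$, for $\alpha$ a root of $\Sigma_0$, together with $1$, are the roots of a monic integral polynomial.

Let $d\in\{2,4\}$ be the smallest squared length of a root of $\Sigma_0$, and put $s=q^d$. The above numbers are integral powers of $s$, and they include $s^{\pm1}$. Let $s^h$ be the one with the largest exponent. A Galois conjugate of $s$ has the form $s^k$ with $k\ne0$, and $s^{kh}$ is again a root, so $k=\pm1$. Hence $s+s^{-1}\in\ZZ$, and $q$ is exceptional.
\end{proof}

\section{The realization problem}\label{sec:real}

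For $g\in\Lambda$ put $\Lambda_g=\{h\in\Lambda\mid\bar c(g\wedge h\wedge\Lambda)=1\}$, and define
$$
d(c)=\max_{g\in\Lambda}\,[\Lambda:\Lambda_g]^{1/2}.
$$
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a compact simply connected semisimple Lie group and $c\in Z^3(P/Q;\T)$. There is $q_c\in[0,1]$ such that $(\Rep G_q)^c$ has a unitary fiber functor for every $0<q\le q_c$, and has none for $q_c<q<1$ with $q^4+q^{-4}\notin\ZZ$. Moreover:
\begin{enumerate}
\item if $\bar c=1$, then $q_c=1$;
\item if $\bar c^{\,8}\ne1$, then $q_c=0$;
\item if $\bar c\ne1$ and $\bar c^{\,8}=1$, then $q_c>0$, $q_c+q_c^{-1}\le2d(c)$, and $q_c^2+q_c^{-2}$ is an integer not less than $4$. If $G$ is simply laced, then $q_c+q_c^{-1}$ is itself an integer not less than $4$.
\end{enumerate}
\end{theorem}

For instance, if $G$ is simply laced and $d(c)=2$, then $q_c=2-\sqrt3$. For small nonexceptional $q$, all twists of $\Rep\SU_q(n)^3$ are realizable if and only if $n$ divides $8$.

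\subsection{Obstructions}

The basic obstruction is a determinant.

\begin{lemma}\label{lem:det}
Let $W_1,W_2,W_3\in\VV$ be homogeneous objects of degrees $g_i$ and dimensions $n_i$. If there are isomorphisms $W_i\otimes W_j\to W_j\otimes W_i$ ($i<j$) satisfying the braid relation in $\VV$, then $\bar c(g_1\wedge g_2\wedge g_3)^{n_1n_2n_3}=1$.
\end{lemma}

\begin{proof}
Compose the isomorphisms with the flips of vector spaces to get operators $r_{ij}$. The braid relation involves six associators, and it reads $r_{12}r_{13}r_{23}=\bar c(g_1\wedge g_2\wedge g_3)^{\pm1}r_{23}r_{13}r_{12}$. Now take determinants.
\end{proof}

From now on $\Sigma$ consists of pairwise orthogonal roots and $L=L_\Sigma$. For $i\in I$ let $V_i$ be the representation $U_{\omega_i}$ of $L$. It has dimension $2$ if $i\in\Sigma$, and dimension $1$ otherwise. The one-dimensional representations of $L$, which we call characters, form the lattice $P_\Sigma$ spanned by the $\omega_i$ with $i\notin\Sigma$. For $i\ne j$ the flip $V_i\otimes V_j\to V_j\otimes V_i$ is a morphism in $\Rep L$, and so is the flip of any representation with a character.

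A graded functor $\FF\colon\Rep L\to\VV$ defines a compact quantum group with representation category $(\Rep L)^c$. Let $\rho_i$ be the action of its Woronowicz character on $\FF(V_i)$. For $i\in\Sigma$ we have $\Tr\rho_i=\Tr\rho_i^{-1}=q_i+q_i^{-1}$.

\begin{lemma}\label{lem:kac}
Let $Y$ be a character or $Y=V_j$ with $j\ne i$. Then the image under $\FF$ of the flip $V_i\otimes Y\to Y\otimes V_i$ intertwines $\rho_i\otimes\iota$ with $\iota\otimes\rho_i$.
\end{lemma}

\begin{proof}
This is the usual argument showing that finite dimensional $*$-representations factor through the Kac quotient, cf.~\cite{Sol}. Choose an orthonormal eigenbasis of $\rho_i$, with eigenvalues $t_k$, and write the image of the flip as a unitary matrix $(r_{kl})$ over $B(\FF(Y))$. The flip of $\bar V_i$ with $Y$ also gives a unitary matrix. By naturality of the flips with respect to $\bar R_{V_i}$, it equals $(t_k^{1/2}r_{kl}^*t_l^{-1/2})$ up to a phase. Hence $\sum_kt_kr_{kl}r_{kl}^*=t_l1$. The normalized traces $p_{kl}=\tr(r_{kl}^*r_{kl})$ thus form a doubly stochastic matrix with $\sum_kt_kp_{kl}=t_l$. It follows that $\sum_{k,l}p_{kl}(t_k-t_l)^2=0$, so $r_{kl}=0$ unless $t_k=t_l$.
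\end{proof}

\begin{proposition}\label{prop:necessary}
If a graded functor $\FF\colon\Rep L\to\VV$ exists, then $\bar c^{\,8}=1$. If in addition $\bar c\ne1$, then $q_k+q_k^{-1}\ge\dim\FF(V_k)\ge4$ for some $k\in\Sigma$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:det}, applied to characters, shows that $\bar c$ is trivial on $\wedge^3P_\Sigma$. For $k\in\Sigma$ we have $2\omega_k-\alpha_k\in P_\Sigma$. Hence $2P\subset P_\Sigma+Q$, and $\bar c^{\,8}=1$.

If $\bar c\ne1$, there are distinct $i,j,l\in I$ such that $\bar c(\omega_i\wedge\omega_j\wedge\omega_l)$ has order $2$, $4$ or $8$. By Lemma~\ref{lem:kac}, we can apply Lemma~\ref{lem:det} to arbitrary eigenspaces of $\rho_i,\rho_j,\rho_l$. So for some $k\in\{i,j,l\}$ all eigenspaces of $\rho_k$ have even dimension. In particular, $k\in\Sigma$. If $\dim\FF(V_k)$ were $2$, then $\rho_k$ would be scalar and $q_k$ would equal $1$. Hence $\dim\FF(V_k)\ge4$. Finally, $\Tr\rho_k=\frac12\Tr(\rho_k+\rho_k^{-1})\ge\dim\FF(V_k)$.
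\end{proof}

\subsection{Construction of fiber functors}

We build functors on $\Rep L$ one root at a time. For $\Sigma'\subset\Sigma$ let $\CC_{\Sigma'}\subset\Rep L$ be the full tensor subcategory generated by the characters and the $V_i$ with $i\in\Sigma'$. Let $k\in\Sigma\setminus\Sigma'$, and let $\chi_k$ be the character $2\omega_k-\alpha_k$. In a weight basis $v_\pm$ of $V_k$ we have the morphism
$$
r_k=q_k^{-1/2}v_+\otimes v_--q_k^{1/2}v_-\otimes v_+\colon\chi_k\to V_k\otimes V_k .
$$
It satisfies $r_k^*r_k=q_k+q_k^{-1}$, and $-(r_k^*\otimes\iota)(\iota\otimes r_k)$ is the flip $V_k\otimes\chi_k\to\chi_k\otimes V_k$.

Given a unitary tensor functor $\FF\colon\CC_{\Sigma'}\to\VV$, let $\Zc(\FF)$ be its centralizer. An object of $\Zc(\FF)$ is an object $V\in\VV$ with unitaries $s_{V,Y}\colon V\otimes\FF(Y)\to\FF(Y)\otimes V$ that are natural and multiplicative in $Y\in\CC_{\Sigma'}$. We regard $\chi=\FF(\chi_k)$ as an invertible object of $\Zc(\FF)$, using the images of the flips. Associators are suppressed below.

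\begin{lemma}\label{lem:extend}
Let $r\colon\chi\to V\otimes V$ be a morphism in $\Zc(\FF)$ such that
\begin{equation}\label{eq:TL}
r^*r=q_k+q_k^{-1},\qquad(r^*\otimes\iota)(\iota\otimes r)=-s_{V,\chi_k}.
\end{equation}
Then $\FF$ extends to a unitary tensor functor on $\CC_{\Sigma'\cup\{k\}}$ that maps $V_k$ to $V$, $r_k$ to $r$, and the flips $V_k\otimes Y\to Y\otimes V_k$ to $s_{V,Y}$.
\end{lemma}

\begin{proof}
Every object $X$ of $\Zc(\FF)$ commutes with the powers of $\chi$ by means of $s_{X,\chi_k^n}$. These isomorphisms are natural in $X$ and trivial for $X=\chi$. We can therefore form a tensor $*$-category $\Zc'$ with the same objects as $\Zc(\FF)$ and with $\ZZ$-graded morphism spaces
$$
\Zc'(X,X')=\bigoplus_{n\in\ZZ}\Zc(\FF)(X,\chi^n\otimes X').
$$
In $\Zc'$, the morphism $r$ goes from $\un$ to $V\otimes V$, and \eqref{eq:TL} becomes the pair of Temperley--Lieb relations defining $\Rep\SU_{q_k}(2)$ \cite[Section~2.5]{NT}. We get a tensor $*$-functor $\Phi$ into $\Zc'$. It sends a $U_{q_k}\mathfrak{sl}_2$-intertwiner $t\colon V_k^{\otimes m}\to V_k^{\otimes n}$ to a morphism $\Phi(t)\colon V^{\otimes m}\to\chi^{(m-n)/2}\otimes V^{\otimes n}$ of $\Zc(\FF)$.

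The algebra $U_{q_k}\mathfrak{sl}_2$ acts trivially on $Y,Y'\in\CC_{\Sigma'}$. So there are no nonzero morphisms $Y\otimes V_k^{\otimes m}\to Y'\otimes V_k^{\otimes n}$ if $m-n$ is odd, and otherwise
\begin{equation}\label{eq:hom}
\Hom_L(Y\otimes V_k^{\otimes m},Y'\otimes V_k^{\otimes n})=\Hom_L(Y\otimes\chi_k^{(m-n)/2},Y')\otimes\Hom_{U_{q_k}\mathfrak{sl}_2}(V_k^{\otimes m},V_k^{\otimes n}).
\end{equation}
Send $Y\otimes V_k^{\otimes m}$ to $\FF(Y)\otimes V^{\otimes m}$, and send $f\otimes t$ to $(\FF(f)\otimes\iota)(\iota\otimes\Phi(t))$. This respects composition and adjoints. Define the tensor structure by moving $V^{\otimes m}$ past $\FF(Y')$ with $s$. It is associative because $s$ is multiplicative. It is natural because $s$ is natural in $Y'$ and $\Phi(t)$ is a morphism in $\Zc(\FF)$. Finally, extend the functor to direct sums and subobjects.
\end{proof}

\begin{proposition}\label{prop:sufficient}
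If $\bar c^{\,8}=1$ and $q+q^{-1}\ge2d(c)$, then $(\Rep G_q)^c$ has a unitary fiber functor.
\end{proposition}

\begin{proof}
Take $\Sigma=\{i\mid\omega_i\notin2P+Q\}$. In Bourbaki's numbering, its intersection with a simple factor consists of:
\begin{itemize}
\item the odd nodes, for $A_{2n-1}$ and $C_n$;
\item the last node, for $B_n$;
\item the two spin nodes, for $D_{2n+1}$;
\item the two spin nodes and the odd nodes up to $2n-3$, for $D_{2n}$;
\item the nodes $2,5,7$, for $E_7$.
\end{itemize}
In the other types it is empty. So $\Sigma$ consists of pairwise orthogonal roots. The image of $P_\Sigma$ in $\Lambda$ lies in $2\Lambda$, so $\bar c$ is trivial on $\wedge^3P_\Sigma$. Thus $c$ is a coboundary on $P_\Sigma$, which gives a graded functor on $\CC_\varnothing$.

Suppose a graded functor $\FF$ has been constructed on $\CC_{\Sigma'}$, and let $k\in\Sigma\setminus\Sigma'$. Let $g$ be the class of $\omega_k$ in $\Lambda$. The objects of degree $g$ in the Drinfeld center of $\VV$ are the projective representations of $\Lambda$ for a $2$-cocycle with skew-symmetrization $\bar c(g\wedge\cdot\wedge\cdot)^{\pm1}$ \cite{DPR}. So there is such an object $W$ of dimension $[\Lambda:\Lambda_g]^{1/2}\le d(c)$. Regard it as an object of $\Zc(\FF)$, and put
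$$
V=W\oplus(\bar W\otimes\chi).
$$
This object is homogeneous of degree $g$. In the category $\Zc'$ of the previous proof we have $V\cong W\oplus\bar W$. For $t>0$, the morphism $r=t^{-1/2}\bar R_W-t^{1/2}R_W$ of $\Zc'$ satisfies
$$
r^*r=(t+t^{-1})\dim W,\qquad(r^*\otimes\iota)(\iota\otimes r)=-\iota,
$$
and it is represented by a morphism $\chi\to V\otimes V$ in $\Zc(\FF)$. Since $q_k+q_k^{-1}\ge2\dim W$, we can choose $t$ so that \eqref{eq:TL} holds. By Lemma~\ref{lem:extend} and induction we get a graded functor on $\CC_\Sigma=\Rep L$. Now compose it with the restriction functor.
\end{proof}

The same lemma allows us to vary $q$.

\begin{proposition}\label{prop:deform}
Let $\FF\colon\Rep L\to\VV$ be a graded functor, and assume that $q_k+q_k^{-1}\notin\ZZ$ for all $k\in\Sigma$. Then $(\Rep G_{q'})^c$ has a unitary fiber functor for every $q'\in(0,1)$ such that $q'_k+1/q'_k\ge\dim\FF(V_k)$ for all $k\in\Sigma$.
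\end{proposition}

\begin{proof}
By assumption $\rho_k\ne1$. Put $r_k'=(\rho_k^t\otimes\iota)\FF(r_k)$, where the real number $t$ depends on $k$. Since $\chi_k$ is one-dimensional, $\FF(r_k)$ has the form $\sum_\xi\rho_k^{1/2}\xi\otimes\xi'$ for some orthonormal bases $\{\xi\}$ and $\{\xi'\}$, and it is fixed by $\rho_k\otimes\rho_k$. Hence $(r_k')^*r'_k=\Tr\rho_k^{1+2t}$, while $((r_k')^*\otimes\iota)(\iota\otimes r_k')$ does not depend on $t$. As $t$ runs over $[-\frac12,\infty)$, the trace takes all values in $[\dim\FF(V_k),\infty)$. Choose $t$ so that it equals $q'_k+1/q'_k$.

We construct a graded functor for the parameter $q'$ by induction, keeping the values of $\FF$ on the characters, the objects $V_k$ and the flips, and replacing $\FF(r_k)$ by $r_k'$. By \eqref{eq:hom}, each category $\CC_{\Sigma'}$ is generated by the characters, the objects $V_i$, the flips and the morphisms $r_i$, for $i\in\Sigma'$. By Lemma~\ref{lem:kac}, the images of the flips remain natural with respect to all the $r_i'$. So at each step $\FF(V_k)$ is an object of the centralizer of the functor already constructed, and $r_k'$ is a morphism of this centralizer satisfying \eqref{eq:TL} for $q'$. Lemma~\ref{lem:extend} then applies.
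\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\bar c=1$, then $c$ is a coboundary on $P$, and restriction to $T$ gives a unitary fiber functor for every $q$, as in \cite{NY15}. Assume that $\bar c\ne1$. Factors of type $G_2$ have trivial center and do not affect the problem, so we may assume that there are none. Then $q_k\in\{q,q^2\}$ for all $k$.

Suppose that $q$ is nonexceptional and that there is a graded functor $\Rep G_q\to\VV$. By Corollary~\ref{cor:A1} it factors through $\FF\colon\Rep L_\Sigma\to\VV$, with $\Sigma$ consisting of pairwise orthogonal roots. The functor $\FF$ is graded, since every homogeneous representation of $L_\Sigma$ embeds into a representation of $G_q$ of the same degree. Proposition~\ref{prop:necessary} gives $\bar c^{\,8}=1$. This proves (2).

Continuing with this $\FF$, put $n_k=\dim\FF(V_k)$. The parameters $q'$ with $q'_k+1/q'_k\ge n_k$ for all $k\in\Sigma$ form an interval $(0,q_*]$ containing $q$. By Proposition~\ref{prop:deform}, a unitary fiber functor exists on this whole interval. By Proposition~\ref{prop:necessary}, some $n_k$ is at least $4$, and at $q'=q_*$ one of the inequalities is an equality. Hence $q_*^2+q_*^{-2}$ is an integer not less than $4$. In the simply laced case the same is true of $q_*+q_*^{-1}$.

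Now assume that $\bar c^{\,8}=1$. By Proposition~\ref{prop:sufficient} there are nonexceptional $q$ as above. The resulting numbers $q_*$ can accumulate only at $0$, so there is a largest one, which we take as $q_c$. It has the first property in the theorem and satisfies the stated lower bounds. Every nonexceptional $q$ with $q+q^{-1}\ge2d(c)$ satisfies $q\le q_c$, by Proposition~\ref{prop:sufficient}. Hence $q_c+q_c^{-1}\le2d(c)$.
\end{proof}

\section{Exceptional parameters}\label{sec:exc}

We use the following form of graded twisting \cite[Theorem~2.2, Proposition~2.3 and Section~3.1]{BNY}. Let $H$ be a compact quantum group with chain group $\Lambda$, and let $H^1$ be its group of classical points, which contains $\hat\Lambda$ as a central subgroup. A homomorphism $\Lambda\to H^1/\hat\Lambda$ defines an extension cocycle $\mu\in Z^2(\Lambda;\hat\Lambda)$. Then $(\Rep H)^c$ has a unitary fiber functor for $c(g,h,k)=\mu(g,h)(k)$.

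\subsection{Three copies of $\SU(2)$}

In the basic example of \cite{BNY} we can treat all parameters.

\begin{corollary}\label{cor:su2}
Let $G=\SU(2)^3$, $\bar c\ne1$ and $q>0$. Then $(\Rep G_q)^c$ has a unitary fiber functor if and only if $q=1$ or $q+q^{-1}\ge4$.
\end{corollary}

\begin{proof}
We have $d(c)=2$ and $G_q=L_I$, where $I$ consists of pairwise orthogonal roots. So for $q\ne1$ the claim follows from Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.

Let $q=1$. The group $H^3(\ZZ_2^3;\T)\cong\ZZ_2^7$ is generated by the images of cubic monomials in the coordinates $x_1,x_2,x_3\in H^1(\ZZ_2^3;\ZZ_2)$. Restriction to the subgroups of order two identifies it with the group of functions $\ZZ_2^3\to\ZZ_2$ vanishing at $0$. The function $f$ corresponding to $c$ contains the monomial $x_1x_2x_3$, since $\bar c\ne1$.

A pair of linear forms $(y,z)$ defines a homomorphism $\Lambda\to\ZZ_2^2\subset\mathrm{SO}(3)$, and the pullback of the extension $\SU(2)$ has class $y^2+yz+z^2$. Graded twisting therefore realizes all the functions $\sum_ix_i(y_i+y_iz_i+z_i)$. Take $y_3=x_1+f(0,0,1)x_3$ and $z_3=x_2$. Then $f-x_3(y_3+y_3z_3+z_3)$ has degree at most two and vanishes at $0$ and at $(0,0,1)$. It thus equals $x_1y_1+x_2y_2$ for some linear forms $y_1,y_2$, and we take $z_1=z_2=0$.
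\end{proof}

\subsection{Three copies of $\SU(3)$ and equiangular lines}

Let $G=\SU(3)^3$, $\bar c\ne1$ and $q\ne1$, and put $N=q^2+1+q^{-2}$. If $(\Rep G_q)^c$ has a unitary fiber functor, then $N$ is an integer divisible by $3$. To see this, take $\Sigma$ as in Theorem~\ref{thm:levi}. Each of the three factors provides a representation of $L_\Sigma$ whose degree generates the corresponding copy of $\ZZ_3$. It is either a character or, if both roots of the factor are in $\Sigma$, the defining representation, whose image has dimension $N$. The claim then follows from Lemma~\ref{lem:det}.

We now show that such values of $N$ occur. A unit vector $\varphi\in\ell^2(\ZZ_N)$ is \emph{fiducial} if the numbers
$$
\mathcal A(k,l)=\sum_{w\in\ZZ_N}\varphi(w)\overline{\varphi(w-k)}e^{2\pi ilw/N}
$$
satisfy $|\mathcal A(k,l)|^2=1/(N+1)$ for $(k,l)\ne(0,0)$. Equivalently, its orbit under the Heisenberg group consists of $N^2$ equiangular lines. Zauner's conjecture asserts that fiducial vectors exist for all $N$. Exact ones are known for all $N\le21$ and for $N=39$, among others~\cite{ACFW}.

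\begin{proposition}\label{prop:sic}
Let $N=q^2+1+q^{-2}$ be an integer. Assume that $\ell^2(\ZZ_N)$ has a fiducial vector and that $\zeta^2+\zeta+1=0$ for some $\zeta\in\ZZ_N$.
\begin{enumerate}
\item There is a compact quantum group of Kac type monoidally equivalent to $\SU_q(3)$.
\item If $3$ divides $N$, then $(\Rep\SU_q(3)^3)^c$ has a unitary fiber functor for some $c$ with $\bar c$ of order $3$.
\end{enumerate}
In particular, (1) holds for $N=7$, and both conclusions hold for $N=21$ and $N=39$.
\end{proposition}

\begin{proof}
(1) We use Kuperberg's presentation of $\Rep\SU_q(3)$ by webs \cite{Kup}, normalized so that the two trivalent vertices are adjoint to each other. Take $\ell^2(\ZZ_N)$ with its usual cups and caps, so that a circle has the required value $N$. A unitary fiber functor is then defined by any cyclically symmetric tensor $t\in\ell^2(\ZZ_N^3)$ for which the map
$$
\Theta(X)_{yy'}=\sum_{x,z,z'}t(x,y,z)X_{zz'}\overline{t(x,y',z')}
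$$
on $N\times N$ matrices satisfies the bigon and square relations
\begin{equation}\label{eq:web}
\Theta(1)=(q+q^{-1})1,\qquad\Theta^*\Theta(X)=X+\Tr(X)1 .
\end{equation}
Note that $(q+q^{-1})^2=N+1$. For a fiducial vector $\varphi$, put
$$
t(x,y,z)=\begin{cases}(N+1)^{1/4}\varphi(y-\zeta^2z),&\text{if }x+\zeta y+\zeta^2z=0,\\0,&\text{otherwise.}\end{cases}
$$
The plane $x+\zeta y+\zeta^2z=0$ is invariant under cyclic permutations, and on it $z-\zeta^2x=y-\zeta^2z$. So $t$ is cyclically symmetric.

The matrices $D_{k,l}$ with entries $\delta_{z-z',k}\,e^{2\pi ilz/N}$ are pairwise orthogonal and have equal norms. Substituting $w=y-\zeta^2z$, we get
$$
\Theta(D_{k,l})=(N+1)^{1/2}\mathcal A(k,-\zeta l)D_{-\zeta k,\zeta l}.
$$
Thus $\Theta(1)=(N+1)^{1/2}1$, and $\Theta$ is unitary on the traceless matrices. This is \eqref{eq:web}. The fundamental representation of the resulting quantum group $H$ has both dimension and quantum dimension equal to $N$, so $H$ is of Kac type.

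(2) If $3$ divides $N$, then $\zeta\equiv1\pmod3$ and $N/3$ is prime to $3$. Let $g$ be the translation by $N/3$ on $\ell^2(\ZZ_N)$, and let $h$ be the multiplication by $e^{2\pi ix/3}$. Both $g^{\otimes3}$ and $h^{\otimes3}$ fix $t$, so $g$ and $h$ are classical points of $H$. They have order $3$, and their commutator is a scalar primitive cube root of unity. Apply graded twisting to $\SU_q(3)\times\SU_q(3)\times H$, with the homomorphism sending $(a_1,a_2,a_3)\in\ZZ_3^3$ to the class of $g^{a_1}h^{a_2}$. We obtain the cocycle $c(a,b,k)=e^{\pm2\pi ia_2b_1k_3/3}$, for which $\bar c$ has order $3$.

For $N=7,21,39$ we can take $\zeta=2,4,16$, respectively.
\end{proof}

\begin{remark}
Proposition~\ref{prop:sic} shows that exceptional parameters cannot be omitted from Theorem~\ref{thm:main} or Corollary~\ref{cor:A1}, even when $q\ne1$. For $\SU(3)^3$, the existence of a realization with $\bar c\ne1$ at a given $q\ne1$ requires a quantum group of Kac type monoidally equivalent to $\SU_q(3)$. We do not know for which integers $N$ such a quantum group exists.
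\end{remark}

\end{document}
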